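\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\l{\lambda}
\def\L{\Lambda}
\def\t{\tau}
\def\O{\Omega}
\def\M{\widetilde M}
\def\ga{\mathfrak a}
\def\gp{\mathfrak p}
\def\gk{\mathfrak k}
\def\CC{\mathcal C}
\def\NN{\mathcal N}
\def\la{\langle}
\def\ra{\rangle}
\def\loc{{\rm loc}}
\newcommand{\sect}[1]{\bigbreak\noindent{\Large\bf #1}\par\nobreak\bigskip}
\newcommand{\stat}[2]{\medbreak\noindent{\bf #1:} {\it #2}\par\medskip}
\def\proof{\noindent{\bf Proof:} }
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf The Sharp Range of the Tension Field Estimate\\[1mm]
for Maps into Symmetric Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 6mm

\begin{quote}
{\bf Abstract:} We study maps from a closed manifold into a nonpositively curved symmetric space of arbitrary rank. We show that the $L^p$-norm of the second derivatives is bounded linearly by that of the tension field, up to a lower order term, when $1<p<2h/(h-1)$, where $h$ is the Coxeter number of the target. The estimate fails for all $p\ge 2h/(h-1)$.

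{\bf MR Classification}: 58E20, 53C35, 35B45.
\end{quote}

\sect{\S 1. Introduction}

On a closed Riemannian manifold $M$, the Laplacian of a function controls all of its second derivatives. This is the Calder\'on--Zygmund inequality
$$
\|\nabla df\|_p\le C\|\Delta f\|_p,\qquad 1<p<\infty,
$$
on which much of the theory of elliptic equations rests. Here $\|\cdot\|_p$ is the $L^p$-norm. We always take $M$ to be connected and of dimension $m\ge2$.
\medskip

For a map $f:M\to N$ into a Riemannian manifold, the trace of $\nabla df$ is the tension field. In local coordinates, with $\gamma$ the metric of $M$,
$$
\t(f)^k=\Delta f^k+\gamma^{ab}\,\Gamma^k_{ij}(f)\,\partial_af^i\partial_bf^j .
$$
Treating the last term as an error leads to inequalities with $\|df\|_{2p}^2$ on the right hand side, as in the work of G\"uneysu and Pigola \cite{GP}. Chen and Jost \cite{CJ} proposed that, for a closed target of nonpositive curvature, the linear theory should survive with only an additive constant coming from the topology. In $L^p$ this is the inequality
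\begin{equation}
\|df\|_p+\|\nabla df\|_p\le C\big(\|\t(f)\|_p+1\big)\quad\hbox{for all $f$ in a given homotopy class.}\tag{1.1}
\end{equation}
It bounds the solutions of $\t(f)=V(x,f)$ whenever $|V(x,\cdot)|$ is dominated by a function in $L^p(M)$, in any dimension and without smallness assumptions. Chen and Jost obtained (1.1) for $p=2$ by integrating the Bochner formula, a method that is tied to this exponent.
\medskip

In this paper we determine all exponents $p>1$ for which (1.1) is true when $N$ is locally symmetric. These are the targets that occur in rigidity theory and nonabelian Hodge theory. Let $X$ be the universal cover of $N$, assumed not to be flat. Each irreducible nonflat factor of $X$ has a Weyl group, and we call the largest of their Coxeter numbers the {\bf Coxeter number $h$ of $X$}. We prove in Theorems 4.1 and 5.1 that, for every $M$ and every homotopy class,
$$
\hbox{\bf (1.1) holds if and only if}\qquad p<\frac{2h}{h-1}.
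$$
The critical exponent does not depend on $m$. It is $2n/(n-1)$ for $SL(n,\R)/SO(n)$ and $SL(n,\mathbb C)/SU(n)$, it is $4r/(2r-1)$ for an irreducible bounded symmetric domain of rank $r$, and it is $60/29$ for the split form of $E_8$. For $1<p\le2$ our proof applies to all targets of nonpositive curvature. Since $h$ can be arbitrarily large, the exponent $2$ of Chen and Jost is the largest one that works for all of them.

If the additive constant is replaced by $\|df\|_1$, the estimate holds for equivariant maps with a constant independent of the representation. For harmonic maps it then bounds the derivative of the Higgs field, and the curvature of the associated connection, linearly in the Higgs field (Corollary 4.1).
\medskip

The exponent comes from maps of large energy, which see $X$ as a Euclidean building and can branch like $z^{1+1/h}$. Harmonic maps into buildings were introduced by Gromov and Schoen \cite{GS}, and Breiner and Dees \cite{BD} relate their orders on surfaces to the Weyl group. Harmonic maps of large energy have been analyzed on surfaces by Mochizuki \cite{Mo} and Sagman and Smillie \cite{SS}, and for $PSL(2,\mathbb C)$ in dimension three by Taubes \cite{Ta}, who applied Almgren's frequency function to the Higgs field. For $Q$-valued harmonic functions of two variables, the analogous exponent $2Q/(Q-1)$ appears in \cite{Sp} and \cite{St}. Luchese \cite{Lu} uses the stationarity of the differential of such functions in all dimensions. Our problem differs from these in that the maps satisfy no equation, and the estimate has to be uniform in the energy.
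\medskip

In \S2 we treat $p\le2$ and compare the second derivatives of a map with those of its harmonic replacement. In \S3 we prove a strong compactness theorem for the second derivatives of harmonic maps of large energy. In \S4 we determine the integrability of the limits and deduce the estimate. There $h$ enters through the largest eigenvalue of the Coxeter graph. The counterexamples are constructed in \S5.

\sect{\S 2. Estimates under nonpositive curvature}

In this section $X$ is any complete simply connected manifold of nonpositive sectional curvature. We consider maps $f:\M\to X$ that are equivariant under a homomorphism $\rho:\pi_1(M)\to{\rm Isom}(X)$, and we integrate over $M$. Maps are smooth unless stated otherwise. We shall use freely that the distance function is convex on $X\times X$, and that the energy is convex along geodesic homotopies, cf.\ \cite{SY}, \cite{CJ}.

In an orthonormal frame write $f_a=df(e_a)$, $f_{ab}=\nabla df(e_a,e_b)$, and put
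$$
\mu_f=|\nabla df|^2-\sum_{a,b}\la R(f_a,f_b)f_b,f_a\ra\ \ge\ |\nabla df|^2 .
$$
The Bochner formula reads
\begin{equation}
\tfrac12\Delta|df|^2=\mu_f-|\t(f)|^2+{\rm div}\la\t(f),df\ra+\sum_a\la df({\rm Ric}\,e_a),f_a\ra .\tag{2.1}
\end{equation}
By approximation it holds weakly for $f\in W^{2,q}$, $q>m$. It implies
\begin{equation}
\int\mu_f\le\|\t(f)\|_2^2+C\|df\|_2^2,\qquad \|df\|_\infty\le C\big(\|\t(f)\|_\infty+\|df\|_2\big).\tag{2.2}
\end{equation}
For the second inequality, note that $\varphi=\|\t(f)\|_\infty^2+|df|^2$ satisfies ${\rm div}(\nabla\varphi-\varphi Y)+C\varphi\ge0$ for a vector field $Y$ with $|Y|\le1$, so that Moser iteration applies. Interpolation for the function $|df|$ gives, for every $\e>0$,
\begin{equation}
\|df\|_p\le\e\|\nabla df\|_p+C_\e\|df\|_1 .\tag{2.3}
\end{equation}
None of these constants depends on $X$ or $\rho$.

We first truncate the tension field of a map. The idea of replacing the Calder\'on--Zygmund decomposition by an obstacle problem is taken from the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz transforms, see also \cite{CJLL}.

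\stat{Lemma 2.1}{For every $f$ and $\l>0$ there is an equivariant map $v$, of class $W^{2,q}$ for all $q<\infty$, such that with $\delta=d(f,v)$ and $\O=\{\delta>0\}$,
$$
|\t(v)|\le\l,\qquad \int|dv|^2+2\l\int\delta\le\int|df|^2,\qquad \Delta\delta\ge(\l-|\t(f)|)\,{\bf 1}_\O .
$$}

\proof The function $\Psi(x,y)=(\e^2+d^2(f(x),y))^{1/2}$ is smooth and convex in $y$. Since $\exp_y^{-1}$ is $1$-Lipschitz, $\nabla_y\Psi$ has bounded $x$-derivative. Consider the gradient flow $\partial_tv=\t(v)-\l\nabla_y\Psi(x,v)$ of $\int\frac12|dv|^2+\l\Psi(x,v)$, starting at $f$. It satisfies $(\partial_t-\Delta)|dv|^2\le C(1+|dv|^2)$, where $C$ depends on $f,\l,\e$, while $\int|dv|^2$ and $\int d(f,v)$ stay bounded. Hence $|dv|$ and $d(f,v)$ stay bounded. As in \cite{ES}, the flow exists for all time and subconverges to a critical point $v_\e$, at which the functional is no larger than at $f$.

We have $|\t(v_\e)|\le\l$. By (2.2) and linear theory, the $v_\e$ are bounded in every $W^{2,q}$. A limit $v$ for $\e\to0$ has the first two properties, and $\t(v)=\l\nabla_yd(f,v)$ on $\O$. Thus $\Delta\delta\ge\l-|\t(f)|$ on $\O$. The third property follows by applying Kato's inequality to $(\delta-c)_+$ and letting $c\downarrow0$.\qed

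Write $T=|\t(f)|$. Integrating the last inequality of the lemma gives $\l|\O|\le\int_\O T$, and hence $\l|\O|\le2\int_{\{T>\l/2\}}T$. Almost everywhere outside $\O$, the maps $f$ and $v$ have the same first and second derivatives. Therefore
$$
\l^2|\O|+\|\t(v)\|_2^2\le C\int\min(T^2,\l T),\qquad \|dv\|_1\le\|df\|_1+|\O|^{1/2}\|dv\|_2 .
$$
Let $\l\ge\l_0=C_1(\|T\|_1+\|df\|_1)$, so that $|\O|\le1/C_1$. If $C_1$ is large, (2.2) and (2.3) yield $\|\nabla dv\|_2\le C(\|\t(v)\|_2+\l_0)$. Consequently
$$
\big|\{|\nabla df|>\l\}\big|\le|\O|+\l^{-2}\|\nabla dv\|_2^2\le C\l^{-2}\Big(\l_0^2+\int\min(T^2,\l T)\Big).
$$
For $1<p<2$ we multiply by $\l^{p-1}$ and integrate over $\l>\l_0$, obtaining $\|\nabla df\|_p\le C(\|T\|_p+\l_0)$. Together with (2.2) and (2.3), this proves

\stat{Theorem 2.1}{For $1<p\le2$ there is a constant $C$, depending only on $M$ and $p$, such that
$$
\|df\|_p+\|\nabla df\|_p\le C\big(\|\t(f)\|_p+\|df\|_1\big).
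$$}

The next lemma removes the term $\|df\|_1$ in a fixed homotopy class. The first part of its proof is a width inequality of the kind found in \cite{Ko}.

\stat{Lemma 2.2}{Let $N=X/\Gamma$ be closed, let $p>1$ and $\e>0$. For each homotopy class of maps $M\to N$ there is a constant $C$ such that all $f$ in the class satisfy
$$
\|df\|_1\le\e\|df\|_p+C\big(1+\|\t(f)\|_1\big).
$$}

\proof All maps in the class lift to $\rho$-equivariant maps for a single $\rho:\pi_1(M)\to\Gamma$. Fix one of them, $f_0$, and a point $y_0=f_0(x_0)$. Let $\gamma_1,\dots,\gamma_k$ generate the image of $\rho$, let $Z$ be its centralizer in $\Gamma$, and let $\ell(y)=\max_id(y,\gamma_iy)$.

If $\ell(y)\le\ell(y_0)+1$ and $\gamma^{-1}y$ lies in a fixed compact fundamental domain, there are only finitely many possibilities for the tuple $(\gamma^{-1}\gamma_i\gamma)_i$, hence for the coset $Z\gamma$. So all such $y$ lie within a fixed distance of $Zy_0$. For arbitrary $y$, the convexity of $\ell$ along a shortest segment from $Zy_0$ to $y$ now gives $d(y,Zy_0)\le C(1+\ell(y))$.

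Let $v$ be the map of Lemma 2.1. Taking $y=v(x_0)$, we find $z\in Z$ with $\sup d(v,zf_0)\le C(1+\|dv\|_\infty)$. The convexity of the energy and (2.2) give
$$
\|dv\|_2^2\le\|df_0\|_2^2+2\l\int d(v,zf_0)\le C+C\l(1+\l+\|dv\|_2).
$$
Thus $\|dv\|_2\le C(1+\l)$, and $\|df\|_1\le C(1+\l)+|\O|^{1-1/p}\|df\|_p$. We choose for $\l$ a large multiple of $1+\|\t(f)\|_1$.\qed

We now let $f$ be defined on the closure of a smooth bounded domain $D\subset\R^m$, and put $g_{ab}=\la f_a,f_b\ra$. Since $\sum_b\partial_bg_{ab}=\la\t(f),f_a\ra+\frac12\partial_a|df|^2$, formula (2.1) becomes
\begin{equation}
\int\eta\,\mu_f=\int\eta\,|\t(f)|^2+\int\sum_{a,b}T_{ab}\,g_{ab},\qquad T_{ab}=\delta_{ab}\Delta\eta-\partial_a\partial_b\eta,\tag{2.4}
\end{equation}
for $\eta\in C_c^\infty(D)$. The tensor $T_{ab}$ is divergence free.

Let $u:\overline D\to X$ be the harmonic map with $u=f$ on $\partial D$, see \cite{Ha}. Let $f^t$ be the geodesic homotopy from $f^0=u$ to $f^1=f$, let $\xi=\partial_tf^t$, and set
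$$
e(f,u)=\frac12\int_0^1\partial_t^2|df^t|^2\,dt=\int_0^1\sum_a\Big(|\nabla_a\xi|^2-\la R(\xi,f^t_a)f^t_a,\xi\ra\Big)dt .
$$

\stat{Lemma 2.3}{With norms taken over $D$, and constants depending only on $D$ and $\eta$,
$$
\int e(f,u)\le C\|\t(f)\|_2^2,\qquad \Big|\int\eta\,(\mu_f-\mu_u)\Big|\le C\|\t(f)\|_2\|\nabla df\|_2 .
$$}

\proof From $\Delta d(f,u)\ge-|\t(f)|$ we get $\|\xi\|_2\le C\|\t(f)\|_2$, as in \cite{CJ}. By the first variation formula, $\int e(f,u)=-\int\la\xi,\t(f)\ra$. This proves the first inequality.

Let $g^t$ be the matrix $(g_{ab})$ of $f^t$. By nonpositive curvature, $\ddot g^t$ is positive semidefinite. Hence the remainder in
$$
g^0-g^1=-\dot g^1+\int_0^1t\,\ddot g^t\,dt
$$
is bounded in norm by its trace, and so by $2e(f,u)$. As $T_{ab}$ is divergence free,
$$
\int\sum T_{ab}\,\dot g^1_{ab}=2\int\sum T_{ab}\la\nabla_a\xi,f_b\ra=-2\int\sum T_{ab}\la\xi,f_{ab}\ra .
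$$
We subtract the identities (2.4) for $f$ and $u$ and use $|\t(f)|\le\sqrt m\,|\nabla df|$.\qed

\sect{\S 3. Harmonic maps of large energy}

From now on until Theorem 4.1, domains are Euclidean and $X=G/K$ is an irreducible symmetric space of noncompact type, with $G$ connected and Cartan decomposition $\gk\oplus\gp$. Thus $R(Y,Z)=-{\rm ad}[Y,Z]$, and ${\rm ad}\,Y$ is symmetric for $Y\in\gp$. We regard $TX$ as a subbundle of $G\times_K(\gk\oplus\gp)$, in which the bracket and the metric are parallel. For a map $f$ we put
$$
F_{ab}=f_{ab}+[f_a,f_b],\qquad\hbox{so that}\qquad\mu_f=|F|^2 .
$$

Let $u$ be harmonic and $\mu=\mu_u$. The operator ${\cal L}=\sum_c\big(\nabla_c\nabla_c-({\rm ad}\,u_c)^2\big)$ annihilates each $u_a$. Commuting derivatives and using the Jacobi identity, we find
\begin{align*}
{\cal L}u_{ab}&=2\sum_c\big([u_{ac},[u_c,u_b]]+[u_{bc},[u_c,u_a]]\big),\\
{\cal L}[u_a,u_b]&=2\sum_c\big([u_{ac},u_{bc}]-[[u_c,u_a],[u_c,u_b]]\big).
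\end{align*}
Both right hand sides are quadratic in $F$. Hence, however large $du$ may be,
\begin{equation}
\tfrac12\Delta\mu\ge|\nabla F|^2+\sum_c|[u_c,F]|^2-C\mu^{3/2}.\tag{3.1}
\end{equation}
The tensor $S_{ab}=\frac12\Delta g_{ab}=\sum_c\la F_{ac},F_{bc}\ra$ has trace $\mu$. Applying $\Delta$ to the identity $\sum_b\partial_bg_{ab}=\frac12\partial_a|du|^2$ gives
\begin{equation}
\sum_b\partial_bS_{ab}=\tfrac12\partial_a\mu .\tag{3.2}
\end{equation}
Put $\Theta(x,r)=r^{2-m}\int_{B_r(x)}\mu$. Testing (3.2) with a radial field, we obtain the monotonicity formula
\begin{equation}
\Theta(x,R)-\Theta(x,r)=2\int_{B_R(x)\setminus B_r(x)}|y-x|^{2-m}S(\partial_r,\partial_r)\,dy .\tag{3.3}
\end{equation}

\stat{Lemma 3.1}{If $\int_{B_1}\mu\le s^2$, then $\mu\le C(s^2+s^4)$ on $B_{1/2}$.}

\proof Let $(\frac34-|x|)^4\mu(x)$ attain its maximum over $B_{3/4}$ at $x_0$. Put $r_0=\frac12(\frac34-|x_0|)$ and $\mu_0=\mu(x_0)$, which we may assume positive. Then $\mu\le16\mu_0$ on $B_{r_0}(x_0)$. With $r=\min(r_0,\mu_0^{-1/4})$, we have $\Delta\mu\ge-Cr^{-2}\mu$ on $B_r(x_0)$ by (3.1). The mean value inequality and (3.3) give $\mu_0\le Cr^{-2}\Theta(x_0,r)\le Cr^{-2}s^2$. For either value of $r$ this implies $r_0^4\mu_0\le C(s^2+s^4)$.\qed

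For large $s$ we work with the invariants of $du$. Let $\ga\subset\gp$ be maximal abelian and $\ga^+$ a closed Weyl chamber. Let $n_i$ be the simple roots, normalized to unit vectors, and $\omega_i$ the dual basis. Write
$$
\la n_i,n_l\ra=\delta_{il}-A_{il}.
$$
The symmetric matrix $A$ has zero diagonal. Its other entries are $\cos(\pi/m_{il})\ge0$, where $(m_{il})$ is the Coxeter matrix. It is classical that its largest eigenvalue is
\begin{equation}
\|A\|=\cos(\pi/h),\tag{3.4}
\end{equation}
see \cite[Ch.~V, \S6]{Bo}. The Cartan projection $\kappa:\gp\to\ga^+$ sends a vector to the point of its $K$-orbit in $\ga^+$. It preserves norms and is $1$-Lipschitz. Being $K$-invariant, it is defined on $TX$ and invariant under parallel transport. For a map $f$ we set
$$
w_f=(\kappa(f_1),\dots,\kappa(f_m))\in\ga^m,\qquad\hbox{so that}\qquad|\nabla w_f|\le|\nabla df| .
$$
Let $I$ be the set of pairs $j=(i,a)$, and let $n_j,\omega_j\in\ga^m$ be the vectors $n_i,\omega_i$ placed in the $a$-th factor. The matrix $A$ for $I$ consists of $m$ copies of the previous one, and we keep the same letter. For any $\ga^m$-valued function $w$ we write
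$$
t_j=\la n_j,w\ra,\qquad y_j=\la\omega_j,w\ra,\qquad\sigma_j=\Delta y_j,\qquad\hbox{so that}\qquad\Delta w=\sum_jn_j\sigma_j .
$$

We recall some facts about $K$-orbits, see \cite{DKV}. There is an orthogonal decomposition $\gp=\ga\oplus\bigoplus_{\alpha>0}\gp_\alpha$ with $\la[Y,Z],[Y',Z]\ra=\sum\alpha(Y)\alpha(Y')|Z_\alpha|^2$ for $Y,Y'\in\ga$. The tangent space of $K\omega_i$ at $\omega_i$ is the sum of the $\gp_\alpha$ with $\alpha(\omega_i)>0$. For $Y\in\ga^+$ the function $\la\cdot,Y\ra$ on $K\omega_i$ is maximal at $\omega_i$. If $\la n_i,Y\ra>0$, this maximum point is unique and nondegenerate. The maximum point $H(Y)$ is therefore a smooth equivariant function on $\{Y\in\gp:\la n_i,\kappa(Y)\ra>0\}$. Differentiating $[H(Y),Y]=0$ at $Y\in\ga^+$ gives
$$
dH(Z)=\sum_{\alpha(\omega_i)>0}\frac{\alpha(\omega_i)}{\alpha(Y)}Z_\alpha .
$$
The roots in this sum satisfy $\alpha(Y)\ge c\la n_i,Y\ra$. Hence
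\begin{equation}
|\la dH(Z),Z'\ra|\le C\la n_i,Y\ra^{-2}\,|Z|\,|[Y,Z']| .\tag{3.5}
\end{equation}

We apply this to $w=w_u$ and $j=(i,a)$. First, $y_j$ is subharmonic. Indeed, choose a frame in which $u_a(x_0)=Y\in\ga^+$, and extend $\omega_i$ by parallel transport along the rays from $x_0$. The inner product of this extension with $u_a$ touches $y_j$ from below at $x_0$, and its Laplacian there is $\sum_c\la[u_c,\omega_i],[u_c,Y]\ra\ge0$. So the $\sigma_j$ are nonnegative measures, and
\begin{equation}
\mu=\tfrac12\Delta|w|^2=|\nabla w|^2+\sum_jt_j\sigma_j .\tag{3.6}
\end{equation}
Moreover, the matrix $S_{ab}-\la\partial_aw,\partial_bw\ra$ is positive semidefinite, because $\kappa$ is $1$-Lipschitz. Its trace is $\mu-|\nabla w|^2$.

Secondly, on the open set $\{t_j>0\}$ we have the smooth $1$-form $\theta$ with components $\theta_b=\la H(u_a),u_b\ra$, and $\theta_a=y_j$. By (3.5), $\partial_c\theta_b=\la H(u_a),u_{bc}\ra+O(\mu/t_j^2)$. Since $u_{bc}$ is symmetric and trace free,
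\begin{equation}
|d\theta|+|{\rm div}\,\theta|\le C\mu/t_j^2,\qquad|\nabla\theta|\le C(\sqrt\mu+\mu/t_j^2).\tag{3.7}
\end{equation}
Writing $\Delta\theta_a=\sum_b\partial_b(\partial_b\theta_a-\partial_a\theta_b)+\partial_a{\rm div}\,\theta$, we conclude that
\begin{equation}
\int\eta\,d\sigma_j\le C\int|\nabla\eta|\,\mu/t_j^2\qquad\hbox{for }\eta\in C_c^\infty(\{t_j>0\}).\tag{3.8}
\end{equation}

The main difficulty is that $t_j$ may be very large on average and still vanish on a small set. The next lemma shows that such a set carries little of $\sigma_j$. In statements about sequences we usually omit the index.

\stat{Lemma 3.2}{Consider a sequence of harmonic maps on $B_1$ with $\int_{B_1}\mu\le s^2$, $s\ge1$. Let $T$ be the mean of $t_j$ on $B_1$, and assume $T/s\to\infty$. Then
$$
T\int\eta\,d\sigma_j=o(s^2)\qquad\hbox{for every }\eta\in C_c^\infty(B_{1/2}).
$$}

\proof The functions $(t_j-T)/s$ are bounded in $W^{1,2}$, hence in $L^q$ for some $q>2$. So $E=\{t_j<T/2\}$ has measure $o(s^2/T^2)$. Let $\chi=\min(1,(4t_j/T-1)_+)$, which equals $1$ outside $E$. We work on $B_{1/2}$. Where $\chi>0$, Lemma 3.1 and (3.7) give $|\nabla\theta|\le C\sqrt\mu$. We have $\int_E|\nabla y_j|=o(s^2/T)$ and $\int\chi^2\mu/t_j^2=O(s^2/T^2)$. Therefore, by (3.7),
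$$
\int\eta\,d\sigma_j=-\int\nabla\eta\cdot\nabla y_j=-\sum_b\int\chi^2(\partial_b\eta\,\partial_a\theta_b-\partial_a\eta\,\partial_b\theta_b)+o(s^2/T).
$$

Fix $b$, and let $z=\chi\exp(\sqrt{-1}\,\theta_b/T)$, extended by zero where $\chi=0$. This is a Lipschitz function with
$$
|\nabla z|\le C\sqrt\mu/T,\qquad\chi^2\nabla\theta_b=T\,{\rm Im}(\bar z\nabla z).
$$
After multiplying $z$ by a constant of modulus one, its mean $z_0$ is real and nonnegative. The functions $\zeta=T(z-z_0)/s$ are bounded in $W^{1,2}(B_{1/2})$. Since $|z|=1$ outside $E$, it follows that $z\to1$ in $L^2$. The expression $\partial_b\eta\,\partial_az-\partial_a\eta\,\partial_bz$ has integral zero, so the $b$-th integral above equals
\begin{equation}
\frac{s^2}{T}\ {\rm Im}\int\bar\zeta\,(\partial_b\eta\,\partial_a\zeta-\partial_a\eta\,\partial_b\zeta).\tag{3.9}
\end{equation}
Almost everywhere outside $E$ we have ${\rm Re}(\bar z\nabla\zeta)=0$. Hence
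$$
\|\nabla{\rm Re}\,\zeta\|_1\le\big(\|1-z\|_2+|E|^{1/2}\big)\|\nabla\zeta\|_2\to0 .
$$
Thus every weak $W^{1,2}$-limit of $\zeta$ is purely imaginary. The convergence is strong in $L^2$, so the integral in (3.9) has only real limits. Therefore (3.9) is $o(s^2/T)$.\qed

\stat{Lemma 3.3}{There are $C_0,\gamma>0$, depending only on $m$ and $X$, such that every harmonic map on $\overline{B_R(x)}$ satisfies
\begin{equation}
\Theta(x,r)\le C_0(r/R)^{\gamma}\,\Theta(x,R),\qquad0<r\le R.\tag{3.10}
\end{equation}}

\proof By scaling, iteration and (3.3), it suffices to find $k\ge4$ with $\Theta(0,1/k)\le(1-1/k)\Theta(0,1)$ for all harmonic maps on $\overline{B_1}$. Suppose that for each $k$ there is a counterexample, and let $s^2=\Theta(0,1)$. Lemma 3.1 gives $s^2\le Ck^{-2}(s^2+s^4)$, so $s\to\infty$.

Let a bar denote the mean on $B_1$. A subsequence of $(w-\bar w)/s$ converges weakly in $W^{1,2}$. By (3.3) the limit has vanishing radial derivative. Its components $y_j$ are subharmonic, and radial test functions show that they are harmonic. They are thus constant, and so zero. This means that $\|w-\bar w\|_2=o(s)$, and hence $\int\eta\,d\sigma_j=o(s)$ for $\eta\in C_c^\infty(B_{1/2})$. By (3.6),
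$$
\int\eta\,\mu=\frac12\int|w-\bar w|^2\Delta\eta+\sum_j\bar t_j\int\eta\,d\sigma_j .
$$
Along a further subsequence, each $\bar t_j/s$ is bounded or tends to infinity. In both cases the $j$-th term is $o(s^2)$, in the second one by Lemma 3.2. Hence $\Theta(0,1/4)=o(s^2)$. This contradicts $\Theta(0,1/4)\ge\Theta(0,1/k)\ge s^2/2$.\qed

We can now describe the limits. For $J\subset I$, let $\CC_J$ be the class of continuous $W^{1,2}_\loc$-maps $w:U\to\ga^m$, on connected open sets $U\subset\R^m$, with the following properties.
\begin{enumerate}
\item[(a)] $\sigma_j=0$ for $j\notin J$. For $j\in J$, we have $t_j\ge0$, and $\sigma_j$ is a nonnegative measure supported in $\{t_j=0\}$.
\item[(b)] $\sum_b\partial_b\la\partial_aw,\partial_bw\ra=\frac12\partial_a|\nabla w|^2$ in the sense of distributions.
\item[(c)] (3.10) holds on all closed balls in $U$, with $|\nabla w|^2$ in place of $\mu$.
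\item[(d)] If $X$ has rank one, then $|\nabla w|$ is subharmonic on $U$ when $J\ne I$, and on $\{w\ne0\}$ when $J=I$.
\end{enumerate}
Each class is invariant under translations and dilations of the domain, and under multiplication by positive numbers.

\stat{Theorem 3.1}{{\rm(i)} Let $u_k:U\to X$ be harmonic, let $s_k\to\infty$, and let $\mu_{u_k}/s_k^2$ be bounded in $L^1_\loc$. Then there are a subsequence, constants $c_k$, a set $J\subset I$ and $w\in\CC_J$ such that
$$
(w_{u_k}-c_k)/s_k\to w\ \hbox{ in }C^0_\loc\cap W^{1,2}_\loc,\qquad\mu_{u_k}/s_k^2\to|\nabla w|^2\ \hbox{ in }L^1_\loc .
$$
{\rm(ii)} Let $w_k\in\CC_J$ be defined on $U$, with $\nabla w_k$ bounded in $L^2_\loc$. Then a subsequence of $w_k-c_k$ converges in $C^0_\loc\cap W^{1,2}_\loc$ to some $w\in\CC_{J'}$, where $J'\subset J$ and the constants $c_k$ are orthogonal to all $n_j$, $j\in J'$.}

\proof (i) By Lemma 3.3 and Morrey's lemma, the maps $w_{u_k}/s_k$ are locally equicontinuous. Fix $x_0\in U$. After passing to a subsequence, $t^k_j(x_0)/s_k$ is bounded for $j$ in some set $J$, and tends to infinity for the other $j$. With $c_k=\sum_{j\notin J}t_j^k(x_0)\omega_j$, we obtain a locally uniform limit $w$. Locally uniform convergence of subharmonic functions implies convergence in $W^{1,2}_\loc$, since their Laplacians have locally bounded mass. This applies to the components $y_j$.

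Let $\eta\ge0$ be a test function, supported in $\{t_j>0\}$ if $j\in J$ and arbitrary if $j\notin J$. On its support $t_j^k\ge cs_k$ for large $k$, so $\int\eta\,d\sigma^k_j=O(1)$ by (3.8). This proves (a).

Next let $\eta\ge0$ be any test function. For $j\in J$, we have $s_k^{-2}\int\eta\,t^k_j\,d\sigma^k_j\to\int\eta\,t_j\,d\sigma_j=0$. For $j\notin J$, we have $t^k_j/t^k_j(x_0)\to1$ locally uniformly, and (3.8) gives $s_k^{-2}\int\eta\,t^k_j\,d\sigma^k_j\le C/t^k_j(x_0)\to0$. By (3.6) and the remark following it, $S_{ab}/s_k^2\to\la\partial_aw,\partial_bw\ra$ in $L^1_\loc$. This gives the convergence of $\mu_{u_k}/s_k^2$, and (b), (c) follow from (3.2), (3.10).

For (d), note that in rank one the components of $w_u$ are the $|u_b|$. Each point in question lies in a ball on which $|u_a|\ge cs$ for some fixed $a$, and there $\theta_b=\la u_a,u_b\ra/|u_a|$. By (3.7) and Lemma 3.1, the forms $\theta/s$, minus their means, subconverge in $L^2$ to a closed and coclosed form $\vartheta$. Also $\big||u_b|-|\theta_b|\big|\le C|[u_a,u_b]|/|u_a|$, which is bounded in $L^2$. Thus each component of $w$ is, up to an additive constant, of the form $|\vartheta_b+{\rm const}|$ or $\pm\vartheta_b$. Hence $|\nabla w|=|\nabla\vartheta|$ almost everywhere, and this function is subharmonic.

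(ii) By (c), the first paragraph applies with $s_k=1$. Here $J'$ consists of those $j\in J$ for which $t_j^k(x_0)$ stays bounded, and $c_k=\sum_{j\notin J'}t^k_j(x_0)\omega_j$. For $j\in J\setminus J'$, the functions $t_j^k$ are eventually positive on each compact set. So (a)--(d) pass to the limit.\qed

\sect{\S 4. The $W^{2,p}$-estimate}

Let $2<p<2h/(h-1)$. For a cube $Q$ we denote by $rQ$ the concentric cube with $r$ times the side, and by $(\varphi)_Q$ the mean of $\varphi$ on $Q$. The following lemma is a variant of the approximation method of Caffarelli and Peral \cite{CP}, with the stopping cubes familiar from sparse domination. It is essential for us that the level $\L$ may depend on the cube.

\stat{Lemma 4.1}{There is $\e_0=\e_0(m,p)>0$ with the following property. Let $\mu,\varphi\ge0$ be integrable on $3Q_0$, let $\L_0\ge1$, and put $\l_Q=(\mu+\varphi)_{3Q}$. Suppose that for each dyadic subcube $Q\subset Q_0$ there is $\L\in[1,\L_0]$ with
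\begin{equation}
\int_{2Q}(\mu-\L\l_Q)_+\le\e_0\L^{1-p/2}\l_Q|Q| .\tag{4.1}
\end{equation}
Then, with $C=C(m,p,\L_0)$,
$$
(\mu^{p/2})_{Q_0}\le C(\mu)_{3Q_0}^{p/2}+C(\varphi^{p/2})_{3Q_0}.
$$}

\proof Call successors of $Q$ the maximal dyadic cubes $Q'\subset Q$ with $(\mu)_{3Q'}>2\L\l_Q$. They are proper subcubes, so $3Q'\subset2Q$, and maximality gives $(\mu)_{3Q'}\le2^{m+1}\L\l_Q$. On each of them, the maximal function of $(\mu-\L\l_Q)_+{\bf 1}_{2Q}$ exceeds $\L\l_Q$. By (4.1), $\sum|Q'|\le C\e_0\L^{-p/2}|Q|$. For small $\e_0$ we thus have
$$
\sum|Q'|\le\tfrac12|Q|,\qquad\sum\l_{Q'}^{p/2}|Q'|\le\tfrac12\l_Q^{p/2}|Q|+2^{p/2}\sum(\varphi)_{3Q'}^{p/2}|Q'| .
$$
Let $\cal S$ consist of $Q_0$ and its successors of all generations. For $Q\in\cal S$, let $E_Q$ be $Q$ with its successors removed. These sets are disjoint, cover $Q_0$ up to a null set, and satisfy $|E_Q|\ge|Q|/2$. By the maximal theorem in $L^{p/2}$, we have $\sum_{\cal S}(\varphi)_{3Q}^{p/2}|Q|\le C\int_{3Q_0}\varphi^{p/2}$. Summing the above inequality generation by generation, we get
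$$
\sum_{\cal S}\l_Q^{p/2}|Q|\le2\l_{Q_0}^{p/2}|Q_0|+C\int_{3Q_0}\varphi^{p/2}.
$$
Finally, $\mu\le2\L_0\l_Q$ almost everywhere on $E_Q$.\qed

We shall use twice the elementary fact that
\begin{equation}
\mu\in L^{p/2}(2Q)\qquad\hbox{implies}\qquad\L^{p/2-1}\int_{2Q}(\mu-\L)_+\to0\quad\hbox{as }\L\to\infty .\tag{4.2}
\end{equation}
The next lemma is the only place where the upper bound on $p$ is needed. Its proof is a form of Federer's dimension reduction.

\stat{Lemma 4.2}{Every $w\in\CC_J$ satisfies $\nabla w\in L^p_\loc$.}

\proof Call a point singular if $\nabla w$ is not in $L^p$ on any of its neighbourhoods. Suppose the lemma is false, and let $J$ be minimal among the sets for which some $w\in\CC_J$ has a singular point.

For $w\in\CC_J$, let $v$ be its orthogonal projection to the span of the $n_j$, $j\in J$. By (a), $w-v$ is harmonic. So $v$ has the same singular points as $w$, and it satisfies (b). Also $\Delta|v|^2=2|\nabla v|^2$, by (a). These two identities are all that is used in Almgren's theorem on the frequency
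$$
\NN(x,r)=r\int_{B_r(x)}|\nabla v|^2\Big/\int_{\partial B_r(x)}|v|^2,
$$
see \cite[Ch.~3]{DS}. It says that $\NN$ is nondecreasing in $r$, and that $\NN(x,\cdot)\equiv\beta$ forces $v$ to be homogeneous of degree $\beta$ about $x$. Moreover, the spherical mean of $|v|^2$ has logarithmic derivative $2\NN/r$. At a singular point the denominator is positive, since $|v|^2$ is subharmonic. Let $\beta$ be the infimum of $\NN(x,0+)$ over all $w\in\CC_J$ and all their singular points $x$.

We first produce a homogeneous singular map. Choose $w_k\in\CC_J$ and singular points $x_k$ with $\NN(x_k,0+)<\beta+1/k$. By continuity in $x$ and monotonicity in $r$, there is a cube $Q_k$ centered at $x_k$ such that $\NN\le\beta+1/k$ on all balls in $3Q_k$. We apply Lemma 4.1 with $\mu=|\nabla w_k|^2$, $\varphi=0$ and $\L_0=k$. As $x_k$ is singular, there is a subcube of $Q_k$ on which (4.1) fails for all $\L\in[1,k]$. We rescale it to the unit cube $Q$ and normalize $\l_Q=1$. Theorem 3.1(ii) gives a limit $w\in\CC_{J'}$ on $3Q$ with
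$$
\int_{2Q}(|\nabla w|^2-\L)_+\ge\e_0\L^{1-p/2}\qquad\hbox{for all }\L\ge1 .
$$
By (4.2), $w$ has a singular point. Hence $J'=J$, the projections $v_k$ converge to $v$, and $\NN\le\beta$ for $v$. By the definition of $\beta$, we have $\NN(x,r)=\beta$ whenever $x$ is singular and $B_r(x)\Subset3Q$. So $v$ is homogeneous of degree $\beta$ on each such ball, and $\beta>0$ because $\nabla v$ does not vanish there.

Move one singular point to the origin, and extend $v$ from a ball about it to $\R^m$ by homogeneity. The singular set $L$ of the extension is a cone. If $x\in L$ is close to $0$, then $v$ is homogeneous of degree $\beta$ about both $0$ and $x$ near the origin, so that its derivative in the direction $x$ vanishes identically. Conversely, every direction in which $v$ is constant lies in $L$. Thus $L$ is a linear subspace, of some codimension $l\ge1$, and $v$ is a function on $\R^l$ whose only singular point is the origin. Integration in polar coordinates shows that
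\begin{equation}
p(1-\beta)\ge l .\tag{4.3}
\end{equation}
In particular $\beta<1$, and $l\le3$ because $p<4$. We exclude the three cases.

If $l=1$, then (b) says that $|\nabla v|$ is constant, so that $\beta=1$.

If $l=2$, then (4.3) gives $\beta\le1-2/p<1/h\le1/2$. Write $v=\sum_{j\in J}z_jn_j$, and let $A_J$ be the submatrix of $A$ with indices in $J$. Then $\Delta z_j=\sigma_j$ and $z-A_Jz=(t_j)_{j\in J}$. Since $(1-A_J)^{-1}=\sum_kA_J^k$ has nonnegative entries, all $z_j$ are nonnegative. Let $Z_j$ be the maximum of $z_j$ on the unit circle. There $z_j''+\beta^2z_j\ge0$, and each point is within angle $\pi$ of a maximum point. Integrating this differential inequality from a maximum point, we obtain
$$
z_j\ge Z_j\cos\pi\beta\qquad\hbox{on the whole circle.}
$$
If $Z_j>0$, then $z_j$ cannot be harmonic on $\R^2\setminus\{0\}$, as $0<\beta<1$. By (a), $t_j$ then vanishes at some point of the circle, and at that point
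$$
Z_j\cos\pi\beta\le z_j=(A_Jz)_j\le(A_JZ)_j .
$$
The inequality between the outer terms also holds if $Z_j=0$. Multiplying by $Z_j$ and summing, we get $\cos\pi\beta\le\|A\|$. By (3.4) this means $\beta\ge1/h$, a contradiction.

If $l=3$, then $p>3$. So $h=2$, that is, $X$ has rank one. Since nonnegative subharmonic functions are locally bounded, (d) shows that $J=I$ and $v=w$. The restriction of $w$ to $S^2$ lies in $W^{1,p}$, so $w$ is H\"older continuous of exponent $1-2/p>\beta$ away from $0$. On the other hand, for every $x$ we have $\NN(x,r)\le\NN(x,\infty)=\beta$, so the mean of $|w|^2$ on $\partial B_r(x)$ is at least $cr^{2\beta}$ for small $r$. Hence $w$ has no zero in $\R^3\setminus\{0\}$. By (d), $|\nabla w|$ is subharmonic there, and so is its spherical mean, a positive multiple of $r^{\beta-1}$. But $\Delta r^{\beta-1}=\beta(\beta-1)r^{\beta-3}<0$ in $\R^3$.\qed

We return to arbitrary maps.

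\stat{Lemma 4.3}{There is $\L_0=\L_0(m,X,p)$ such that, for every cube $Q$ and every smooth $f:\overline{3Q}\to X$, the functions $\mu=\mu_f$ and $\varphi=\L_0|\t(f)|^2$ satisfy {\rm(4.1)} for some $\L\in[1,\L_0]$.}

\proof By scaling, $Q$ is the unit cube. Suppose that there is a counterexample $f$ for each $\L_0=k$, and put $s^2=\l_Q>0$. Then
\begin{equation}
\int_{3Q}\big(\mu_f+k|\t(f)|^2\big)=3^ms^2,\qquad\int_{2Q}(s^{-2}\mu_f-\L)_+>\e_0\L^{1-p/2}\quad(1\le\L\le k).\tag{4.4}
\end{equation}
Fix a smooth convex domain $D$ with $\overline{2Q}\subset D\subset3Q$, and let $u$ be the harmonic replacement of $f$ on $D$. By Lemma 2.3,
\begin{equation}
\int_De(f,u)=o(s^2),\qquad\int\eta\,(\mu_f-\mu_u)=o(s^2)\quad\hbox{for }\eta\in C_c^\infty(D).\tag{4.5}
\end{equation}
In particular, $\mu_u/s^2$ is bounded in $L^1_\loc(D)$. We identify the bundles along $f$ and $u$ by parallel transport along the geodesic homotopy. Then $f_a=u_a+\psi_a$, and the connection along $f$ is $\nabla_a+{\rm ad}\,\phi_a$, where $\nabla$ is the connection along $u$ and
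$$
\psi_a=\int_0^1\nabla^t_a\xi\,dt,\qquad\phi_a=-\int_0^1[\xi,f_a^t]\,dt,\qquad|\psi|^2+|\phi|^2\le e(f,u).
$$
Here $\nabla^t$ is the connection along $f^t$. We pass to a subsequence along which $s$ tends to infinity or stays bounded. Below, $\eta\ge0$ is a test function on $D$ that equals $1$ on $2Q$.

Suppose first that $s\to\infty$. Theorem 3.1(i) provides a limit $w$ of $(w_u-c_k)/s$. Since $|w_f-w_u|\le|\psi|$ and $|\nabla w_f|^2\le\mu_f$, the maps $(w_f-c_k)/s$ converge to $w$ weakly in $W^{1,2}_\loc$. By (4.5) and Theorem 3.1,
$$
\int\eta|\nabla w|^2\le\liminf s^{-2}\int\eta|\nabla w_f|^2\le\lim s^{-2}\int\eta\,\mu_f=\lim s^{-2}\int\eta\,\mu_u=\int\eta|\nabla w|^2 .
$$
So $\nabla w_f/s$ converges strongly in $L^2(2Q)$, and $\mu_f/s^2\to|\nabla w|^2$ in $L^1(2Q)$. By Lemma 4.2 and (4.2), this contradicts (4.4) for a large fixed $\L$.

Suppose now that $s$ is bounded, and let $F$, $F'$ be the tensors belonging to $u$, $f$. By Lemma 3.1, $|F|\le Cs$ on compact subsets of $D$. By (3.1), $\nabla F$ and $[u_c,F]$ are $O(s)$ in $L^2_\loc$. We have
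$$
F'_{ab}-F_{ab}=\nabla_a\psi_b+[\phi_a+\psi_a,u_b]+[u_a,\psi_b]+[\phi_a+\psi_a,\psi_b].
$$
We multiply by $\eta F_{ab}$ and integrate, moving $\nabla_a$, ${\rm ad}\,u_b$ and ${\rm ad}\,u_a$ onto $\eta F_{ab}$. This gives
$$
\Big|\int\eta\la F'-F,F\ra\Big|\le Cs\Big(\int e(f,u)\Big)^{1/2}+Cs\int e(f,u)=o(s^2).
$$
Together with (4.5), it follows that
$$
\int\eta|F'-F|^2=\int\eta\,(\mu_f-\mu_u)-2\int\eta\la F'-F,F\ra=o(s^2).
$$
Since $\mu_f\le Cs^2+2|F'-F|^2$ on $2Q$, this again contradicts (4.4) for a large fixed $\L$.\qed

Lemmas 4.1 and 4.3 bound the mean of $\mu_f^{p/2}$ on a cube $Q$ in terms of $(\mu_f)_{3Q}$ and the tension field. The mean $(\mu_f)_{3Q}$ is in turn controlled by (2.4). For a cube of side $r$ we arrive at the local estimate
\begin{equation}
\int_Q\mu_f^{p/2}\le C\int_{4Q}\big(|\t(f)|^p+r^{-p}|df|^p\big),\qquad C=C(m,X,p).\tag{4.6}
\end{equation}
The quantities $\mu_f$, $|\t(f)|^2$ and $|df|^2$ are additive over the factors of a product, and for a Euclidean factor (4.6) is classical. So $X$ need not be irreducible.

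For small $r$ we cover $M$ by cubes $Q$ of side $r$ in normal coordinates, such that the cubes $4Q$ have overlap bounded independently of $r$. In such a chart, the Euclidean Hessian of $f$ differs from $\nabla df$ by $O(|df|)$, and the curvature terms in the two versions of $\mu_f$ are comparable. The Euclidean tension field differs from $\t(f)$ by $O(r|\nabla df|+|df|)$. Summing (4.6), we get
$$
\|\sqrt{\mu_f}\|_p\le C\big(\|\t(f)\|_p+r\|\nabla df\|_p+r^{-1}\|df\|_p\big).
$$
We fix $r$ so small that the middle term can be absorbed, and then apply (2.3). Combined with Theorem 2.1, (2.2) and Lemma 2.2, this gives our main result.

\stat{Theorem 4.1}{Let $M$ be a closed Riemannian manifold. Let $X$ be a simply connected nonflat symmetric space of nonpositive curvature with Coxeter number $h$, and let $1<p<2h/(h-1)$.

{\rm(i)} There is a constant $C$, depending only on $M$, $X$ and $p$, such that
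$$
\|df\|_p+\|\nabla df\|_p\le C\big(\|\t(f)\|_p+\|df\|_1\big)
$$
for every $\rho:\pi_1(M)\to{\rm Isom}(X)$ and every smooth $\rho$-equivariant map $f:\M\to X$. If $p\ge2$, the same bound holds for $\|\sqrt{\mu_f}\|_p$.

{\rm(ii)} Let $N$ be a closed manifold with universal cover $X$. For each homotopy class of maps $M\to N$ there is a constant $C$ such that all smooth $f$ in the class satisfy
$$
\|df\|_p+\|\nabla df\|_p\le C\big(\|\t(f)\|_p+1\big).
$$}

The flat connection defined by $\rho$ splits along an equivariant harmonic map $u$ into a metric connection, with curvature $-[u_a,u_b]$, and the Higgs field $du$. Although this curvature is quadratic in $du$, we have

\stat{Corollary 4.1}{For $2\le p<2h/(h-1)$, every equivariant harmonic map $u:\M\to X$ satisfies
$$
\|\nabla du\|_p+\|[du\wedge du]\|_p\le C\|du\|_1,
$$
with a constant that does not depend on the representation.}

\sect{\S 5. The critical exponent}

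Let $X$ be as in Theorem 4.1, and let now $2h/(h-1)\le p<\infty$. We construct maps for which $df$ and $\t(f)$ are of size $t$, while $\|\nabla df\|_p/t\to\infty$.

Choose an irreducible factor of $X$ with Coxeter number $h$. Its isometry algebra contains a split simple subalgebra with the same Weyl group \cite[Th\'eor\`eme 7.2]{BT}. The symmetric space $X_0$ of this subalgebra embeds in $X$ as a totally geodesic submanifold \cite{Mos}. The invariant polynomials of the complexified subalgebra have homogeneous generators $P_1,\dots,P_r$ of degrees $d_1\le\dots\le d_r=h$.

Let $\Sigma$ be a closed hyperbolic surface. Hitchin \cite{Hi} proved that, for any holomorphic differentials $q_i$ of degrees $d_i$ on $\Sigma$, there is a harmonic map $u:\widetilde\Sigma\to X_0$, equivariant under some representation, with $P_i(\partial u)=q_i$. Here $\partial u$ is the $(1,0)$-part of $du$. Since $h\ge2$, the $h$-canonical system has no base points, so there is a differential $q$ of degree $h$ with a simple zero. For $t\ge1$ we take
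$$
q_1=\dots=q_{r-1}=0,\qquad q_r=t^hq .
$$

We bound $du$ by an argument of Simpson \cite{Si}. If $[u_1,u_2]=0$ at a point, then $\partial u$ is semisimple there, and if all $P_i(\partial u)$ vanish, it is nilpotent. By homogeneity it follows that
\begin{equation}
|du|\le C\big(|[u_1,u_2]|^{1/2}+t|q|^{1/h}\big).\tag{5.1}
\end{equation}
At a maximum of $|du|$, (2.1) gives $|[u_1,u_2]|\le|du|$. Hence $|du|\le Ct$ on $\Sigma$. By (2.2), $\|[u_1,u_2]\|_2\le Ct$, so that $|[u_1,u_2]|/t^2\to0$ almost everywhere along a sequence $t\to\infty$.

Near the simple zero, choose a coordinate $z$ with $q=z\,dz^h$, and use the Euclidean metric in this coordinate. By (5.1), $\limsup|du|/t\le C|z|^{1/h}$ almost everywhere. On the other hand,
$$
t^h=|\partial_zP_r(\partial_zu)|\le C|du|^{h-1}|\nabla du| .
$$
Therefore $\liminf|\nabla du|/t\ge c|z|^{1/h-1}$ almost everywhere. The $p$-th power of this function is not integrable at $0$. We rescale the coordinate and add $m-2$ variables on which the map does not depend. By Fatou's lemma, we obtain harmonic maps $u:B_2\subset\R^m\to X$ with
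$$
|du|\le Ct,\qquad t^{-1}\|\nabla du\|_{L^p(B_{1/2})}\to\infty .
$$
After composing with isometries, $u(0)$ is any prescribed point $o\in X$.

It remains to cut these maps off. A direct cutoff may create a tension field of size $t^2$, and we use Lemma 2.1 to avoid this. Let $\eta\in C_c^\infty(B_2)$, with $0\le\eta\le1$ and $\eta=1$ on $B_1$. The map $\hat u=\exp_o(\eta\exp_o^{-1}u)$ satisfies $|d\hat u|\le Ct$, by nonpositive curvature. Extend it by the constant $o$ to the torus $\R^m/20\mathbb Z^m$. Let $v$ be its truncation at height $\l=\L t$, and let $\delta=d(\hat u,v)$. Then $\int\delta\le Ct/\L$.

Let $x$ be a point such that $\hat u$ is harmonic on $B_{1/2}(x)$. There $\delta$ is subharmonic, so $\delta\le Ct/\L$ on $\overline{B_{1/4}(x)}$. Suppose that $\delta(x)>0$. The function $\delta(y)-\l|y-x|^2/2m$ is subharmonic on $\{\delta>0\}\cap B_{1/4}(x)$ and positive at $x$. By the maximum principle, $\delta>\L t/32m$ somewhere on $\partial B_{1/4}(x)$. For a large fixed $\L$ this is impossible. Hence $v=u$ on $B_{1/2}$, and $v=o$ outside $B_3$. By (2.2), $|\t(v)|+|dv|\le Ct$. Approximating $v$ in $W^{2,p}\cap C^1$, we get smooth maps $v_t$, equal to $o$ outside $B_4$, with
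\begin{equation}
\|\t(v_t)\|_p+\|dv_t\|_p\le Ct,\qquad t^{-1}\|\nabla dv_t\|_p\to\infty .\tag{5.2}
\end{equation}

Now let $M$ and $\rho$ be arbitrary. There is a $\rho$-equivariant map that equals a constant $o$ on a small ball. In normal coordinates on that ball we replace it by $v_t(x/\e)$, and we extend the change equivariantly. Suppose that all equivariant maps satisfied
\begin{equation}
\|\nabla df\|_p\le C\big(\|\t(f)\|_p+\|df\|_p+1\big).\tag{5.3}
\end{equation}
Rescaling, and comparing with the Euclidean metric as in \S4, we would get
$$
\|\nabla dv_t\|_p\le C'\big(\|\t(v_t)\|_p+\e\|\nabla dv_t\|_p\big)+C_\e\big(\|dv_t\|_p+1\big),
$$
with $C'$ independent of $\e$ and $t$. For small fixed $\e$ this contradicts (5.2). Since all $\rho$-equivariant maps are equivariantly homotopic, we have shown

\stat{Theorem 5.1}{Let $M$ be a closed Riemannian manifold of dimension at least two, let $X$ be as in Theorem 4.1, and let $2h/(h-1)\le p<\infty$. Then there is no representation $\rho$ for which {\rm(5.3)} holds for all smooth $\rho$-equivariant maps. In particular, {\rm(1.1)} fails in every homotopy class of maps from $M$ to a closed quotient of $X$.}

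\end{document}
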